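\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Main result}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\redhom}{\widetilde{H}}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\ext}{\mathrm{Ext}\,}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\vrc}[2]{\mathbf{VR}(#1;#2)}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{The Vietoris--Rips complexes of a convex curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of the Vietoris--Rips complex of an arbitrary closed convex curve in the Euclidean plane at an arbitrary scale $r$. It is a point, an odd-dimensional sphere, or a wedge of spheres of one even dimension, and the dimension of the spheres does not decrease as $r$ grows. Earlier computations required the Vietoris--Rips graph of the curve to be cyclic in the sense of Adamaszek and Adams, which fails already for ellipses with axis ratio above $\sqrt2$. Our main tool is a geometric form of dismantling: we replace the region inside the curve by the union of the bodies of constant width $r$ that it contains. This preserves the homotopy type and always produces a cyclic graph, to which the theory of winding fractions applies. As an application we treat ellipses of every eccentricity. The spheres that occur have bounded dimension exactly when the axis ratio exceeds $\sqrt2$, and the circle is the only one that occurs exactly when the ratio is at least $\sqrt3$.
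\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

For a metric space $X$ and a scale $r>0$, the \emph{Vietoris--Rips complex} $\vrc{X}{r}$ consists of all finite subsets of $X$ whose diameter is less than $r$. Persistent homology follows these complexes through all values of $r$. The reconstruction theorems of Hausmann \cite{Hausmann} and Latschev \cite{Latschev} describe them only when $r$ is small, and there are few spaces for which the entire filtration is understood.

The basic example is the circle. Adamaszek and Adams \cite{AA} showed that its complexes run through all odd-dimensional spheres. Their idea was to regard the $1$-skeleton as a \emph{cyclic graph}, to \emph{dismantle} its finite subgraphs to regular ones, and to read off the homotopy type from a single number, the \emph{winding fraction}.

The same method has since been applied to other convex curves with the Euclidean metric. Adamaszek, Adams and Reddy \cite{AAR} considered the ellipses
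$$E_a=\{(x,y)\in\RR^2~:~x^2/a^2+y^2=1\}$$
with $1<a\leq\sqrt2$, and found that the first two homotopy types are $S^1$ and $S^2$. Dimensions three to five were investigated, for such ellipses, in \cite{ACRTYY}. Certain regular polygons were treated in \cite{ACJS} up to the scale at which their graphs stop being cyclic, and curves which enclose their evolute were treated in \cite{ACW}. All of these works need a disc of radius $r$ centered on the curve to meet the curve in a single arc. When $a>\sqrt2$ this fails for $E_a$ before the complex becomes contractible, and ellipses of large eccentricity were left open in \cite{AAR}. For general finite planar sets the fundamental group is known to be free \cite{Chambers}.

In this paper we settle the problem for all convex curves and all scales, with no assumption of smoothness. Given a convex body $K$, we call the union $K_r$ of all bodies of constant width $r$ contained in $K$ the \emph{$r$-core} of $K$. Passing from $K$ to $K_r$ plays the role that dismantling plays in \cite{AA}. It does not change the homotopy type at scale $r$, and in the plane the Vietoris--Rips graph $G_r$ of $\partial K_r$ is always cyclic. In the statement below, an \emph{$l$-star} is a copy in $G_r$ of the star polygon with $2l+1$ vertices that winds $l$ times, and stars are grouped into classes by joining any two that share a vertex.

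\begin{theorem*}[Theorems~\ref{thm:main} and \ref{thm:ellipse}]
Let $K\subset\RR^2$ be a convex body and let $r>0$. If $K_r=\emptyset$ or $\wf(G_r)=\frac12$, then $\vrc{\partial K}{r}$ is contractible. Otherwise
$$
\vrc{\partial K}{r}\simeq\begin{cases}
S^{2l+1} & \text{if } \wf(G_r)>\frac{l}{2l+1}\text{ and $G_r$ has no $(l+1)$-star},\\
\bigvee^{c-1}S^{2l} & \text{if } \wf(G_r)=\frac{l}{2l+1}\text{ and $G_r$ has $c\geq1$ classes of $l$-stars}.
\end{cases}
$$
For the ellipse $E_a$ the complex is contractible when $r>2$. As $r$ increases through $(0,2)$ one obtains
$$
\begin{array}{ll}
S^1 & \text{if } a\geq\sqrt3,\\
S^1,\text{ then }S^2 & \text{if } a_*\leq a<\sqrt3,\\
S^1,\ S^2,\text{ then spheres of higher but bounded dimension} & \text{if } \sqrt2<a<a_*,\\
S^1,\ S^2,\text{ then spheres of unbounded dimension} & \text{if } 1<a\leq\sqrt2,
\end{array}
$$
where $a_*=(1+2/\sqrt3)^{1/2}\approx1.468$.
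\end{theorem*}

We also describe the maps induced by increasing $r$, and hence the persistent homology. For transcendental $a<\sqrt2$ we show that spheres of every dimension occur. The reduction to the core works in all dimensions, and the same model gives the entire filtration of every ellipsoid whose shortest axis is smaller than the others by a factor of at least $\sqrt3$.

\subsection*{Contents of the paper}
Section~\ref{sect:prelim} fixes notation and states the results of \cite{AA} that we use. In Section~\ref{sect:core} we reduce a convex body to its core, and in Section~\ref{sect:cyclic} we show that planar cores have cyclic graphs. Section~\ref{sect:stars} expresses the homotopy type of an infinite cyclic graph in terms of its stars. The theorem on convex curves is proved in Section~\ref{sect:curves} and applied to ellipses in Section~\ref{sect:ellipses}. The appendix contains an algebraic fact about equilateral polygons inscribed in an ellipse.

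\section{Preliminaries}
\label{sect:prelim}

\subsection*{Complexes}
Subsets of $\RR^n$ carry the Euclidean metric, and $B(x,r)$ is the open ball. A $1$-Lipschitz map induces a simplicial map of Vietoris--Rips complexes. We write $\cl(G)$ for the clique complex of a graph $G$, ignoring the directions of edges. A wedge of no spheres is a point.

\subsection*{Convex bodies}
A \emph{convex body} $K\subset\RR^n$ is a compact convex set with nonempty interior; see \cite{Schneider}. We put $\ext K=\RR^n\setminus\inte K$. The nearest point map $\pi_K\colon\RR^n\to K$ is $1$-Lipschitz and takes $\ext K$ to $\partial K$.

A convex body $W$ has \emph{constant width} $r$ if its support function satisfies $h_W(u)+h_W(-u)=r$ for all unit vectors $u$. Such a body has diameter $r$. We use two classical facts \cite[Chapter 7]{Eggleston}.
\begin{itemize}
\item[(W1)] Every set of diameter at most $r$ lies in a body of constant width $r$.
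\item[(W2)] If $W$ has constant width $r$, then each unit vector $u$ is an outer normal of $W$ at exactly one point $x$, and $x-ru\in W$.
\end{itemize}
Let $\WW_r$ be the space of all bodies of constant width $r$ in $\RR^n$. Through support functions it is a convex subset of the Banach space $C(S^{n-1})$.

\subsection*{Conventions regarding curves}
Closed convex curves are oriented counterclockwise. We write $x\prec y\prec z$ for three distinct points in this cyclic order, and $[x,y]$ for the closed arc from $x$ to $y$.

If $L\subset K\subset\RR^2$ are convex bodies, then $\pi_L\colon\partial K\to\partial L$ has degree one and weakly preserves the cyclic order. When $L\subset\inte K$ this holds because the fibers are the arcs cut out by the normal cones of $L$. The general case follows by enlarging $K$ slightly and passing to the limit.

\subsection*{Cyclic graphs}
A \emph{cyclic graph} is a directed graph on a subset of an oriented circle, without loops or pairs of opposite edges, such that $x\to y$ and $x\prec z\prec y$ imply $x\to z\to y$. For $0\leq k<n/2$ the cyclic graph $C_n^k$ has vertex set $\ZZ/n$ and edges $i\to i+1,\ldots,i+k$.

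A vertex map $f$ of finite cyclic graphs is a \emph{cyclic homomorphism} if it weakly preserves the cyclic order, takes each edge to an edge or a vertex, and is not constant when its domain has a directed cycle. The \emph{winding fraction} $\wf(G)$ is the supremum of $k/n$ over all cyclic homomorphisms $C_n^k\to G$. For infinite graphs, a cyclic homomorphism is a map which is one on every finite induced subgraph, and $\wf$ is the supremum over these subgraphs.

\begin{theorem}[Adamaszek--Adams \cite{AA}]
\label{thm:AA}
Let $G$ and $H$ be finite cyclic graphs.
\begin{itemize}
\item[(a)] We have $\wf(C_n^k)=k/n$. A cyclic homomorphism $G\to H$ exists if and only if $\wf(G)\leq\wf(H)$.
\item[(b)] The graph $G$ \emph{dismantles} to an induced subgraph $C_n^k$ with $k/n=\wf(G)$. Each step deletes one vertex and sends it to the next vertex, to which it has an edge. This retraction is a cyclic homomorphism and a homotopy equivalence of clique complexes.
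\item[(c)] If $\frac{l}{2l+1}<\wf(G)\leq\wf(H)<\frac{l+1}{2l+3}$, then $\cl(G)\simeq S^{2l+1}$ and every cyclic homomorphism $G\to H$ induces a homotopy equivalence.
\item[(d)] Let $l,d\geq1$ and $C=C_{d(2l+1)}^{dl}$. Then $\cl(C)\simeq\bigvee^{d-1}S^{2l}$. The images of cyclic homomorphisms $C_{2l+1}^l\to C$ are the residue classes modulo $d$, and these are maximal faces. Orient them by the cyclic order. Then $\redhom_{2l}(\cl(C))$ has a basis of cycles $\alpha_1,\ldots,\alpha_{d-1}$ such that $\alpha_i$ contains the class of $i$ with coefficient $1$, the class of $0$ with coefficient $-1$, and no other residue class.
\end{itemize}
\end{theorem}

Parts (a)--(c) are proved in Sections 3 and 4 of \cite{AA}. For (d) see Theorem 4.3, Lemma 8.2 and the proof of Proposition 8.4 there.

\section{Dismantling a convex body}
\label{sect:core}

In this section the dimension $n$ is arbitrary. We first realize a Vietoris--Rips complex as an open subset of a convex set. This is in the spirit of Lim, M\'emoli and Okutan \cite{LMO}, who use neighborhoods in injective metric spaces. For $X\subset\RR^n$ let
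$$\WW_r(X)=\{W\in\WW_r~:~X\cap\inte W\neq\emptyset\}.$$

\begin{lemma}
\label{lem:model}
There is a homotopy equivalence $\vrc{X}{r}\simeq\WW_r(X)$. If $X\subset Y$ and $\WW_r(X)=\WW_r(Y)$, then $\vrc{X}{r}\incl\vrc{Y}{r}$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The set $U_x=\{W~:~x\in\inte W\}$ is defined by the inequalities $h_W(u)>\langle x,u\rangle$, so it is open and convex in $\WW_r$. The sets $U_x$ with $x\in X$ cover the metric space $\WW_r(X)$.

A finite set in the interior of some $W\in\WW_r$ has diameter less than $r$. Conversely, by (W1) a set of diameter less than $r$ lies in a body of constant width $r'<r$. Adding a ball of radius $(r-r')/2$ gives a member of $\WW_r$ that contains the set in its interior. The nerve of the cover is therefore $\vrc{X}{r}$. Both claims now follow from the Nerve Theorem \cite[Corollary 4G.3]{Hatcher}, whose equivalences are natural with respect to inclusions of covers \cite{BKRR}.
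\end{proof}

The next lemma is an instance of Hausmann's crushing argument \cite[(2.2)]{Hausmann}.

\begin{lemma}
\label{lem:crush}
For a convex body $K$, the inclusion $\vrc{\partial K}{r}\incl\vrc{\ext K}{r}$ is a homotopy equivalence with inverse $\pi_K$.
\end{lemma}
\begin{proof}
The maps $H_t=(1-t)\,\mathrm{id}+t\,\pi_K$, for $0\leq t\leq1$, are $1$-Lipschitz, preserve $\ext K$ and fix $\partial K$. On a given finite subcomplex, $H_t$ and $H_{t'}$ are contiguous once $|t-t'|$ is small, because the inequalities defining its faces are strict. Hence the retraction $\pi_K$ induces isomorphisms of all homotopy groups, and Whitehead's theorem applies.
\end{proof}

\begin{definition}
The \emph{$r$-core} $K_r$ of a convex body $K$ is the union of all $W\in\WW_r$ with $W\subset K$.
\end{definition}

The family $\{W\in\WW_r: W\subset K\}$ is closed under Minkowski convex combinations, and it is compact by the Blaschke selection theorem. Thus $K_r$ is empty or a convex body. If $r<s$, then a body of constant width $s$ is a union of homothetic copies of width $r$, so $K_s\subset K_r$.

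\begin{theorem}
\label{thm:core}
Let $K\subset\RR^n$ be a convex body.
\begin{itemize}
\item[(a)] If $K_r=\emptyset$, then $\vrc{\partial K}{r}$ is contractible.
\item[(b)] If $K_r\neq\emptyset$, then $\pi_{K_r}\colon\vrc{\partial K}{r}\to\vrc{\partial K_r}{r}$ is a homotopy equivalence.
\item[(c)] If $r<s$ and $K_s\neq\emptyset$, then the following square commutes up to homotopy.
$$
\xymatrix{
\vrc{\partial K}{r}\ar@{^{(}->}[r]\ar[d]_{\pi_{K_r}} & \vrc{\partial K}{s}\ar[d]^{\pi_{K_s}}\\
\vrc{\partial K_r}{r}\ar[r]^{\pi_{K_s}} & \vrc{\partial K_s}{s}
}
$$
\end{itemize}
\end{theorem}
\begin{proof}
We have $\inte W\subset\inte K$ if and only if $W\subset K$, and so
\begin{equation}
\label{eq:model}
\vrc{\partial K}{r}\simeq\WW_r(\ext K)=\{W\in\WW_r~:~W\not\subset K\}.
\end{equation}
If $K_r=\emptyset$, this is the convex set $\WW_r$, which proves (a).

The bodies $K$ and $K_r$ contain the same members of $\WW_r$. By Lemmas~\ref{lem:model} and \ref{lem:crush}, each map in
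$$\vrc{\partial K}{r}\incl\vrc{\ext K}{r}\incl\vrc{\ext K_r}{r}\xrightarrow{\pi_{K_r}}\vrc{\partial K_r}{r}$$
is therefore a homotopy equivalence. This is (b).

For (c) consider the $1$-Lipschitz maps $f_t=\pi_{K_s}\circ((1-t)\,\mathrm{id}+t\,\pi_{K_r})$ from $\partial K$ to $\partial K_s$. They connect the two composites in the square. For small $|t-t'|$ the maps $f_t$ and $f_{t'}$ differ everywhere by less than $s-r$, so they are contiguous as maps $\vrc{\partial K}{r}\to\vrc{\partial K_s}{s}$.
\end{proof}

\section{Planar cores are cyclic}
\label{sect:cyclic}

We need only one property of the core.

\begin{definition}
A convex body $K$ is \emph{$r$-thick} if $x-ru\in K$ for every $x\in\partial K$ and every outer unit normal $u$ of $K$ at $x$.
\end{definition}

A nonempty core $K_r$ is $r$-thick. Indeed, a point $x\in\partial K_r$ lies in some $W\in\WW_r$ with $W\subset K_r$. An outer normal of $K_r$ at $x$ is also one of $W$, and (W2) applies.

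For an $r$-thick body $K\subset\RR^2$ let $G(K;r)$ be the directed graph on $\partial K$ in which $x\to y$ when $x\neq y$ and $[x,y]\subset B(x,r)$. A related criterion for cyclicity, in terms of the evolute of a smooth curve, appears in \cite{ACW}.

\begin{proposition}
\label{prop:cyclic}
If $K\subset\RR^2$ is $r$-thick, then $G(K;r)$ is a cyclic graph with a directed cycle, its edge set is open in $\partial K\times\partial K$, and $\cl(G(K;r))=\vrc{\partial K}{r}$.
\end{proposition}
\begin{proof}
Fix $x\in\partial K$. Since $K$ has a point at distance $r$ from $x$, the disc $B(x,r)$ does not contain all of $\partial K$. We claim that $B(x,r)\cap\partial K$ is a single arc.

Suppose it has a component not containing $x$. On that component the distance from $x$ attains a minimum at a point $y$, and $0<|x-y|<r$. For small $\varepsilon$ the convex open set $N=B(x,|x-y|)\cap B(y,\varepsilon)$ misses $\partial K$ and meets the segment $xy$. Hence $N\subset\inte K$. A supporting line of $K$ at $y$ avoids $N$, so $u=(y-x)/|y-x|$ is an outer normal at $y$. Thickness gives $y-ru\in K$. But $x$ lies strictly between $y-ru$ and a point of $N$, and so $x\in\inte K$. This contradiction proves the claim.

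It follows that the set of pairs $(x,y)$ with $0<|x-y|<r$ is the disjoint union of the two open sets
$$A^+=\{(x,y)~:~x\neq y,\ [x,y]\subset B(x,r)\},\qquad A^-=\{(x,y)~:~x\neq y,\ [y,x]\subset B(x,r)\}.$$
Take $(x,y)\in A^+$ and slide $y$ backwards towards $x$. The pair $(y,x)$ stays in $A^+\cup A^-$, and it lies in $A^-$ once $y$ is close to $x$. So it was in $A^-$ from the start. By symmetry, $(x,y)\in A^+$ if and only if $(y,x)\in A^-$.

Thus two points at distance less than $r$ are joined by an edge in exactly one direction, and $x\to y$ is also equivalent to $[x,y]\subset B(y,r)$. If $x\to y$ and $x\prec z\prec y$, then the first description of edges gives $x\to z$ and the second gives $z\to y$. Any sufficiently dense finite subset of $\partial K$ carries a directed cycle.
\end{proof}

\begin{lemma}
\label{lem:hom}
Let $L\subset K\subset\RR^2$, where $K$ is $r$-thick, $L$ is $s$-thick and $r\leq s$. Then $\pi_L\colon G(K;r)\to G(L;s)$ is a cyclic homomorphism.
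\end{lemma}
\begin{proof}
The map weakly preserves the cyclic order. If $x\to y$, then the image of $[x,y]$ lies in $B(\pi_L(x),s)$, so it is not all of $\partial L$. It is therefore either a point or the arc $[\pi_L(x),\pi_L(y)]$, and in the second case $\pi_L(x)\to\pi_L(y)$. The arcs of a directed cycle cover $\partial K$ and their images cover $\partial L$. Hence $\pi_L$ is not constant on a directed cycle.
\end{proof}

\section{Stars determine homotopy types}
\label{sect:stars}

Clique complexes of infinite cyclic graphs were studied in \cite{AAR}, where the spheres are counted by means of the dynamics of an associated circle map. We give a variant which needs no continuity assumptions and is natural in the graph.

\begin{definition}
Let $l\geq1$. An \emph{$l$-star} in a cyclic graph $G$ is a set of vertices $x_0\prec\cdots\prec x_{2l}$ with $x_i\to x_{i+l}$ for all $i\in\ZZ/(2l+1)$. We write $\Sigma_l(G)$ for the set of $l$-stars modulo the equivalence relation generated by having a common vertex.
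\end{definition}

In other words, an $l$-star is a copy of $C_{2l+1}^l$. In particular it is a clique.

\begin{lemma}
\label{lem:stars}
\leavevmode
\begin{itemize}
\item[(a)] Cyclic homomorphisms take $l$-stars to $l$-stars. A finite cyclic graph $G$ has an $l$-star if and only if $\wf(G)\geq\frac{l}{2l+1}$.
\item[(b)] If a finite cyclic graph $G$ has a closed directed walk of $n$ steps which winds $k$ times around the circle, then $\wf(G)\geq k/n$.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:AA}(b), a cyclic graph with at most $2l$ vertices has winding fraction at most $\frac{2l-1}{4l}<\frac{l}{2l+1}$. So every cyclic homomorphism from $C_{2l+1}^l$ is injective, and (a) follows from Theorem~\ref{thm:AA}(a).

For (b), a dismantling step turns the walk into one with at most as many steps and the same winding number. At the end the walk lies in some $C_{n'}^{k'}$, where each step advances by at most $k'/n'=\wf(G)$ of a turn.
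\end{proof}

The next notion extends the intrinsic dimension of \cite[Section 6]{AA} to infinite graphs.

\begin{definition}
Let $G$ be a cyclic graph with a directed cycle. If $G$ has $l$-stars for all $l$, put $\dim G=\infty$. Otherwise let $l$ be the largest integer for which $G$ has an $l$-star, or $l=0$ if there is none, and put
$$\dim G=\begin{cases}2l&\text{if }\wf(G)=\frac{l}{2l+1},\\ 2l+1&\text{if }\wf(G)>\frac{l}{2l+1}.\end{cases}$$
\end{definition}

We always have $\dim G\geq1$, and $\dim G=\infty$ exactly when $\wf(G)=\frac12$. If there is a cyclic homomorphism $G\to H$, then $\dim G\leq\dim H$.

Orient each $l$-star by its cyclic order. This is well defined, since a cyclic shift of $2l+1$ points is an even permutation. Define a homomorphism
$$\beta\colon C_{2l}(\cl(G))\to\ZZ[\Sigma_l(G)]$$
on simplicial chains by sending each oriented $l$-star to its class and all other simplices to $0$. A cyclic homomorphism preserves the order of vertices and the directions of edges. So a simplex is mapped bijectively onto an $l$-star if and only if it is an $l$-star itself. Consequently $\beta$ commutes with cyclic homomorphisms.

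\begin{theorem}
\label{thm:stars}
Let $G$ be a cyclic graph with a directed cycle.
\begin{itemize}
\item[(a)] If $\dim G=\infty$, then $\cl(G)$ is contractible.
\item[(b)] If $\dim G=2l+1$, then $\cl(G)\simeq S^{2l+1}$. A cyclic homomorphism between two such graphs induces a homotopy equivalence.
\item[(c)] If $\dim G=2l$, then $\cl(G)$ is homotopy equivalent to a wedge of $|\Sigma_l(G)|-1$ copies of $S^{2l}$. The map $\beta$ induces an isomorphism from $\redhom_{2l}(\cl(G))$ onto the group of elements of $\ZZ[\Sigma_l(G)]$ with coefficient sum zero.
\end{itemize}
\end{theorem}
\begin{proof}
The homotopy and homology groups of $\cl(G)$ are the colimits of those of $\cl(H)$ over the finite induced subgraphs $H$. If $H$ contains an $l$-star, then $\cl(H)$ is $(2l-1)$-connected by Theorem~\ref{thm:AA}. This gives (a).

In case (b), all sufficiently large $H$ satisfy $\frac{l}{2l+1}<\wf(H)<\frac{l+1}{2l+3}$. By Theorem~\ref{thm:AA}(c), for each of them $\cl(H)\incl\cl(G)$ is a homotopy equivalence. The claim about a homomorphism follows by restricting it to such an $H$.

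For (c), suppose first that $G$ is finite, so that it dismantles to $C=C_{d(2l+1)}^{dl}$. A dismantling step changes a star in at most one vertex, and hence keeps it in its class. Therefore the retraction $G\to C$ induces a bijection $\Sigma_l(G)\to\Sigma_l(C)$, as well as a homotopy equivalence. Since $\beta$ is natural, it suffices to treat $C$. There the stars are $d$ disjoint maximal faces, so $\beta$ vanishes on boundaries, and the claim is Theorem~\ref{thm:AA}(d).

If $G$ is infinite, then all sufficiently large $H$ have $\wf(H)=\frac{l}{2l+1}$, and $\Sigma_l(G)$ is the colimit of the sets $\Sigma_l(H)$. The statement about $\beta$ passes to the colimit. The complex $\cl(G)$ is then simply connected, and its reduced homology is free and concentrated in degree $2l$. Such a complex is a wedge of $2l$-spheres up to homotopy.
\end{proof}

\section{Vietoris--Rips complexes of convex curves}
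\label{sect:curves}

Fix a convex body $K\subset\RR^2$ with boundary $\Gamma$. Whenever $K_r\neq\emptyset$ we write $G_r=G(K_r;r)$. Since the edge set of $G_r$ is open, the vertices of a star can be perturbed one at a time. Nearby stars thus belong to the same class, and $\Sigma_l(G_r)$ is at most countable.

\begin{theorem}
\label{thm:main}
If $K_r=\emptyset$ or $\dim G_r=\infty$, then $\vrc{\Gamma}{r}$ is contractible. Otherwise
$$
\vrc{\Gamma}{r}\simeq\begin{cases}
S^{2l+1}&\text{if }\dim G_r=2l+1,\\
\bigvee^{|\Sigma_l(G_r)|-1}S^{2l}&\text{if }\dim G_r=2l.
\end{cases}
$$
Moreover, if $r<s$ and $K_s\neq\emptyset$, then $\dim G_r\leq\dim G_s$, and the inclusion $\vrc{\Gamma}{r}\incl\vrc{\Gamma}{s}$
\begin{itemize}
\item[(a)] is a homotopy equivalence if $\dim G_r=\dim G_s$ is odd,
\item[(b)] acts on $\redhom_{2l}$ through the map $\Sigma_l(G_r)\to\Sigma_l(G_s)$ given by $\pi_{K_s}$ if $\dim G_r=\dim G_s=2l$,
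\item[(c)] is null-homotopic if $\dim G_r<\dim G_s$.
\end{itemize}
\end{theorem}
\begin{proof}
If $K_r=\emptyset$, apply Theorem~\ref{thm:core}(a). Otherwise Theorem~\ref{thm:core}(b) and Proposition~\ref{prop:cyclic} give $\vrc{\Gamma}{r}\simeq\cl(G_r)$, whose homotopy type is given by Theorem~\ref{thm:stars}.

By Theorem~\ref{thm:core}(c) and Lemma~\ref{lem:hom}, the inclusion corresponds to the cyclic homomorphism $\pi_{K_s}\colon G_r\to G_s$. This yields the inequality, and (a) and (b) follow from Theorem~\ref{thm:stars}. In (c) the source is a wedge of spheres of some dimension $k$ and the target is $k$-connected.
\end{proof}

In particular, the persistent homology of a convex curve has at most one interval in each odd degree, and at any one scale the reduced homology is concentrated in a single degree.

For centrally symmetric curves, stars can be detected on $\Gamma$ without constructing the core. Suppose that $K=-K$, and let $w$ be the minimal width of $K$. Then $K$ contains the disc of diameter $w$ about the origin, so $K_r\neq\emptyset$ exactly when $r\leq w$, and in that case $K_r$ contains this disc. Call $S\subset\Gamma$ an \emph{inscribed $l$-star} if $|S|=2l+1$, the sets $S$ and $-S$ are disjoint, and their points alternate along $\Gamma$. Let $T_l(r)$ be the space of inscribed $l$-stars of diameter less than $r$.

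\begin{proposition}
\label{prop:symmetric}
Let $K=-K$, $r\leq w$ and $l\geq1$.
\begin{itemize}
\item[(a)] We have $\dim G_r\geq2l$ if and only if $T_l(r)\neq\emptyset$.
\item[(b)] If $\dim G_r=2l$, then the antipodal map acts on $\Sigma_l(G_r)$ without fixed points, and $\pi_{K_r}$ induces a surjection from the set of components of $T_l(r)$ onto $\Sigma_l(G_r)$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\pi=\pi_{K_r}$; this map commutes with the antipodal map. Antipodal points of $\Gamma$, or of $\partial K_r$, are at distance at least $w\geq r$. Hence the antipodal map acts freely on both Vietoris--Rips complexes, and every edge of $G_r$ spans less than half of $\partial K_r$. It follows that the $l$-stars of $G_r$ are the sets of $2l+1$ points of diameter less than $r$ which alternate with their antipodes.

Let $S\subset\Gamma$ have $2l+1$ points and diameter less than $r$. Then $\pi(S)$ and $\pi(-S)$ are disjoint. As $\pi$ weakly preserves the cyclic order, $\pi(S)$ is an $l$-star if and only if $S\in T_l(r)$. This gives the ``if'' part of (a).

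Conversely, suppose that $\dim G_r\geq2l$. Then $\vrc{\Gamma}{r}$ is $(2l-1)$-connected. So it receives an equivariant simplicial map from an iterated barycentric subdivision of the cross-polytopal sphere $S^{2l}$. List the vertices of the image as $\pm y_1,\ldots,\pm y_N$ with $y_1\prec\cdots\prec y_N\prec-y_1$, and label a vertex of the sphere by $\pm j$ if it maps to $\pm y_j$. The labelling is antipodal and no edge has opposite labels. Under these conditions Ky Fan's lemma \cite{Fan} provides a simplex with labels $j_0,-j_1,j_2,\ldots,j_{2l}$, where $0<j_0<\cdots<j_{2l}$. Its image belongs to $T_l(r)$.

For (b), suppose that some class is fixed. Then some class is fixed already in a finite symmetric induced subgraph $H$, and $\dim H=2l$. By Theorem~\ref{thm:stars}(c), the Lefschetz number of the antipodal map on $\cl(H)$ is the number of fixed classes. It is therefore positive, although the action is free. This is a contradiction.

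In particular, for every class $c$ there is a class $c'\neq c$. By Theorems~\ref{thm:core}(b) and \ref{thm:stars}(c), some cycle $z$ in $\vrc{\Gamma}{r}$ satisfies $\beta(\pi z)=c-c'$. One of its simplices projects to a star in $c$, and so lies in $T_l(r)$. Finally, the class of $\pi(S)$ is a locally constant function of $S\in T_l(r)$.
\end{proof}

\section{Ellipses}
\label{sect:ellipses}

We begin with elongated ellipses, for which the argument works in every dimension.

\begin{proposition}
\label{prop:ellipsoid}
Let $K\subset\RR^n$, $n\geq2$, be a solid ellipsoid with one semi-axis equal to $1$ and all others at least $\sqrt3$. Then $\vrc{\partial K}{r}\simeq S^{n-1}$ for $r\leq2$, and the complex is contractible for $r>2$.
\end{proposition}
\begin{proof}
For $r>2$ the core is empty. Let $r\leq2$, center $K$ at the origin, and let $e$ be a unit vector along its shortest axis. By (W2), each $W\in\WW_r$ has a unique diameter parallel to $e$. Its midpoint $m(W)$ is a continuous affine function of $W$.

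The translate $W-m(W)$ lies in $\frac r2L$, where $L$ is the set of points within distance $2$ of both $e$ and $-e$. If $\xi+ye\in L$ with $\xi\perp e$, then $|\xi|^2\leq4-(1+|y|)^2$, and so
$$\tfrac13|\xi|^2+y^2\leq1-\tfrac23|y|(1-|y|)\leq1.$$
Hence $W-m(W)\subset K$.

If $W\not\subset K$, it follows that $m(W)\neq0$ and, by convexity, that $W+t\,m(W)\not\subset K$ for all $t\geq0$. For large $R$ these translations deform the space in \eqref{eq:model} onto $\{W:|m(W)|\geq R\}$. This is the product of $\{x\in\RR^n:|x|\geq R\}$ with the convex set $m^{-1}(0)$, and so it is homotopy equivalent to $S^{n-1}$.
\end{proof}

From now on $\Gamma=E_a$ with $a>1$, so that $w=2$. The scales
$$r_1=\frac{4\sqrt3\,a}{a^2+3}\quad<\quad r_2=\frac{4\sqrt3\,a^2}{3a^2+1}$$
were identified in \cite{AAR} for $a\leq\sqrt2$. Note that $r_1<2$ for $a<\sqrt3$, and that $r_2<2$ exactly when $a<a_*$.

\begin{lemma}
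\label{lem:triangles}
Let $a<\sqrt3$ and $r\leq2$. The space $T_1(r)$ is nonempty if and only if $r>r_1$. It has at most two components, and it is connected if $r>r_2$.
\end{lemma}
\begin{proof}
We first list the equilateral triangles inscribed in $E_a$. In a complex coordinate $E_a$ is the curve $Q=1$, where $Q(\zeta)=A|\zeta|^2-B\,\mathrm{Re}\,\zeta^2$ with $A=\frac12(1+a^{-2})$ and $B=\frac12(1-a^{-2})$. Consider the triangle with vertices $c+Rv$, where $v^3=e^{3i\theta}$. Since $\bar v^2=e^{-3i\theta}v$, we have
$$Q(c+Rv)=Q(c)+AR^2+R\,\mathrm{Re}\big[\big(2(A\bar c-Bc)-BRe^{-3i\theta}\big)v\big].$$
The triangle is therefore inscribed if and only if $c=\frac12BR(a^2\cos3\theta+i\sin3\theta)$ and $Q(c)+AR^2=1$. So there is exactly one inscribed triangle $\Delta(\theta)$ for each $\theta$, and its side $\ell(\theta)=\sqrt3R$ satisfies
\begin{equation}
\label{eq:side}
\ell(\theta)^{-2}=r_1^{-2}\cos^23\theta+r_2^{-2}\sin^23\theta.
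\end{equation}
The triangle $\Delta(0)$ has a vertex at $(a,0)$ and the opposite side on the line $x=\frac14R(a^2-3)<0$. Also $\Delta(\pi/3)=-\Delta(0)$.

An inscribed $1$-star is a triangle with the origin in its interior, so $\Delta(0)$ is one. A chord shorter than $2$ does not pass through the origin. By compactness, the diameter thus attains a minimum on each component of $T_1(r)$. We claim that a minimizing triangle is equilateral.

If it had just one longest side, that side would be normal to $E_a$ at both ends, and so would have length at least $2$. Suppose it has exactly two longest sides $pq$ and $pq'$. Then $q$ is a local minimum of the distance from $p$, since otherwise a small move of $q$ would give a minimizer with just one longest side. The same holds for $q'$, and $p$ itself is a third local minimum. But the squared distance from $p$ to $(a\cos t,\sin t)$ is a nonconstant trigonometric polynomial of degree two, and it has at most two local minima. This proves the claim.

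A minimizer is thus $\Delta(\theta)$ for a local minimum $\theta$ of $\ell$. By \eqref{eq:side} it is $\pm\Delta(0)$, with side $r_1$. If $r>r_2$, then the triangles $\Delta(\theta)$ have sides shorter than $r\leq2$. They never lose the origin from their interior, and they connect $\Delta(0)$ to $-\Delta(0)$ within $T_1(r)$.
\end{proof}

\begin{lemma}
\label{lem:reuleaux}
If $r\leq\min\{r_2,2\}$, then $\dim G_r\leq2$.
\end{lemma}
\begin{proof}
Let $W$ be the Reuleaux triangle of width $r$ which has its top corner at $(0,1)$ and is symmetric about the $y$-axis. We check that $W\subset K$. The point $(\rho\sin\varphi,1-\rho\cos\varphi)$, with $\rho>0$ and $c=\cos\varphi>0$, lies in $K$ if and only if
$$\rho\, g(c)\leq2c,\qquad\text{where}\quad g(c)=a^{-2}+(1-a^{-2})c^2.$$
Here $g(1)=1$ and $g(\sqrt3/2)=\sqrt3/r_2$. For $c\geq\sqrt3/2$ the points of $W$ have $\rho\leq r$. The inequality $r\,g(c)/c\leq2$ holds at both ends of this range, and hence throughout by convexity of $g(c)/c$. For $c\leq\sqrt3/2$ we use that $W$ lies in the disc circumscribed about its corners. This gives $\rho\leq2rc/\sqrt3$, while $g(c)\leq\sqrt3/r_2$.

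Thus $W\subset K_r$, and $\wf(G_r)\leq\wf(G(W;r))$ by Lemma~\ref{lem:hom}. If $x_0\prec\cdots\prec x_{n-1}$ induce $C_n^k$ in $G(W;r)$ with $k\geq1$, then the $n$ arcs $[x_i,x_{i+k})$ cover $\partial W$ exactly $k$ times. The corners of $W$ are pairwise non-adjacent, so each arc contains at most one of them. Hence $3k\leq n$, and $\wf(G_r)\leq\frac13$.
\end{proof}

\begin{theorem}
\label{thm:ellipse}
Let $a>1$. The complex $\vrc{E_a}{r}$ is contractible for $r>2$. For $0<r\leq2$ we have
$$
\vrc{E_a}{r}\simeq\begin{cases}
S^1&\text{if }a\geq\sqrt3\text{ or }r\leq r_1,\\
S^2&\text{if }a<\sqrt3\text{ and }r_1<r\leq r_2.
\end{cases}
$$
For $r_2<r<2$ it is homotopy equivalent to an odd-dimensional sphere or to a wedge of a finite odd number of spheres of one even dimension. This dimension is at least $3$ and is non-decreasing in $r$. Moreover:
\begin{itemize}
\item[(a)] If $\sqrt2<a<a_*$, then the same description holds for $r=2$, and the dimension is always less than $1+\pi/(2\delta_0)$, where $\delta_0=\arccos\big((a^2-1)^{-1/2}\big)$.
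\item[(b)] If $a\leq\sqrt2$, then every odd dimension occurs and $\vrc{E_a}{2}$ is contractible. If in addition $a$ is transcendental, then every positive even dimension occurs as well.
\end{itemize}
\end{theorem}
\begin{proof}
For $r>2$ the core is empty, and the case $a\geq\sqrt3$ is Proposition~\ref{prop:ellipsoid}. Let $a<\sqrt3$ and $r\leq2$. We combine Theorem~\ref{thm:main} and Proposition~\ref{prop:symmetric} with the last two lemmas.

If $r\leq r_1$, then $T_1(r)=\emptyset$ and $\dim G_r=1$. If $r_1<r\leq r_2$, then $\dim G_r=2$. The number of classes of $1$-stars is then even, positive and at most two, which gives $S^2$. If $r>r_2$, then $T_1(r)$ is nonempty and connected, so $\dim G_r\geq3$. Whenever $\dim G_r=2l$, the number of classes is finite, because $T_l(r)$ is semialgebraic. It is also even, so the number of spheres is odd.

Next we bound the dimension. Write $p(t)=(a\cos t,\sin t)$, so that
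\begin{equation}
\label{eq:sum}
|p(\mu-\delta)+p(\mu+\delta)|^2=4\cos^2\delta\,\big(1+(a^2-1)\cos^2\mu\big).
\end{equation}
If $S\in T_l(r)$, then $S\cup-S$ divides $E_a$ into $4l+2$ arcs with parameter intervals $[\mu-\delta,\mu+\delta]$. For each of them the left side of \eqref{eq:sum} is the squared distance between two points of $S$, and so it is less than $r^2$. Thus $\cos\delta<r/2$, which bounds $l$ when $r<2$. Hence $\dim G_r$ is finite for $r<2$.

Now let $r=2$ and $a>\sqrt2$. Then \eqref{eq:sum} gives $(a^2-1)\cos^2\mu<\tan^2\delta$. At least $4l$ of the arcs lie in one of the half-planes $x\geq0$ and $x\leq0$, and for these $|\cos\mu|\geq\sin\delta$. They therefore satisfy $\cos^2\delta<1/(a^2-1)$, that is, $\delta>\delta_0$. We obtain $8l\delta_0<2\pi$, which proves (a).

It remains to prove (b), so let $a\leq\sqrt2$. With $v=(1-a^{-2})\cos^2t$, the chord normal to $E_a$ at $p(t)$ has length
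$$\frac{2(1-v)^{3/2}}{1-(1+a^{-2})v}.$$
This is at least $2$, because $(1-v)^{3/2}\geq1-\frac32v$ and $1+a^{-2}\geq\frac32$. So $K$ is $r$-thick for all $r\leq2$, and we may apply Theorem~\ref{thm:stars} directly to $G(K;r)$.

Taking $|\cos\mu|=\sin\delta$ in \eqref{eq:sum} shows that each of the poles $(0,\pm1)$ is at distance less than $2$ from every point of $E_a$ other than the opposite pole. Let $v_0,\ldots,v_{2l}$ be the two poles taken alternately. Choose $x_{2l}$ slightly before $v_{2l}$. Then, for $j=2l-1,\ldots,0$, choose $x_j$ before $v_j$ and so close to it that $x_j\to x_{j+1}$ in $G(K;2)$. We can also arrange that $x_{2l}\to x_0$. This closed walk has $2l+1$ steps and winds $l$ times. By Lemma~\ref{lem:stars} we get $\dim G(K;2)=\infty$. The walk also exists for $r$ slightly below $2$, so $\wf(G(K;r))\to\frac12$ as $r\to2$.

For $r<2$ let $F_r(x)$ be the first point after $x$ at distance $r$ from it. No chord of length less than $2$ is normal to $E_a$ at either end. Hence $F_r$ is a homeomorphism of the curve which depends continuously and strictly monotonically on $r$. We lift it to $\RR$, with one turn having length $1$, and use the basic properties of its rotation number $\rho(r)$ \cite[Section 11.1]{KH}.

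For $k\geq1$, a copy of $C_n^k$ in $G(K;r)$ gives a point with $F_r^n(x)>x+k$. Conversely, such a point gives a closed walk of at most $n$ steps which winds $k$ times. By Lemma~\ref{lem:stars}(b) we conclude that $\wf(G(K;r))=\rho(r)$. This function is continuous and runs from $0$ to $\frac12$, so every odd dimension occurs.

Finally, fix $l\geq1$. Let $s$ be the least scale with $\rho(s)=\frac{l}{2l+1}$, and put $\phi_r(x)=F_r^{2l+1}(x)-x-l$. Then $\phi_r<0$ for $r<s$, so $\phi_s\leq0$, and $\phi_s$ has a zero. If $a$ is transcendental, then $\phi_s$ is not identically zero, by Proposition~\ref{prop:appendix}. For $r$ slightly larger than $s$ the function $\phi_r$ therefore takes both signs. Then $\rho(r)=\frac{l}{2l+1}$ and $G(K;r)$ has an $l$-star, so the complex is a wedge of $2l$-spheres. The wedge is not empty, since we have shown that the complex is not contractible for $r<2$.
\end{proof}

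\section{Concluding remarks}
\label{sect:concluding}

For $a\geq a_*$, Theorem~\ref{thm:ellipse} gives the entire filtration of $E_a$ in closed form. For $a<a_*$, the transition scales above $r_2$ and the numbers of even-dimensional spheres are determined by Theorem~\ref{thm:main}, but we have no closed formulas for them. We also do not know whether an even dimension can be skipped for some algebraic $a\leq\sqrt2$. This would require a continuous family of inscribed equilateral stars with a common side length.

We have used the strict inequality in the definition of the complex throughout. The non-strict complexes have the same persistence diagrams, but their homotopy types at individual scales can be different, as happens for the circle and for ellipses \cite{AA,AAR}.

Theorem~\ref{thm:core} reduces the study of convex hypersurfaces in any dimension to that of $r$-thick ones. It would be interesting to find a replacement for the winding fraction of a thick body in $\RR^3$, beginning with the ellipsoids not covered by Proposition~\ref{prop:ellipsoid}.

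\appendix
\section{}
\label{sect:appendix}

Here we establish the finiteness statement needed for Theorem~\ref{thm:ellipse}(b).

\begin{proposition}
\label{prop:appendix}
Let $a>1$ be transcendental, let $m\geq3$ be odd and let $r>0$. There are only finitely many tuples $(p_i)_{i\in\ZZ/m}$ of points of $E_a$ with $|p_i-p_{i+1}|=r$ for all $i$.
\end{proposition}
\begin{proof}
Parametrize the complexified ellipse by $z\in\CC\setminus\{0\}$, with
$$\zeta=x+iy=Pz+Mz^{-1},\qquad\eta=x-iy=Mz+Pz^{-1},$$
where $P=\frac12(a+1)$ and $M=\frac12(a-1)$. The conditions become
$$(\zeta_i-\zeta_{i+1})(\eta_i-\eta_{i+1})=r^2.$$
Suppose they have infinitely many solutions. An infinite complex affine variety is unbounded, so there is a sequence of solutions tending to infinity. We pass to subsequences freely, and in particular assume that each $z_i$ converges in $\CC\cup\{\infty\}$.

If one of $z_i,z_{i+1}$ tends to $0$ or $\infty$, then so does the other, since otherwise both factors above would tend to infinity. Hence every $z_i$ tends to $0$ or $\infty$. Let $t_i$ be whichever of $z_i$ and $z_i^{-1}$ tends to infinity. There are two kinds of sides.

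If $z_i$ and $z_{i+1}$ have the same limit, the equation reads $(t_i-t_{i+1})^2(PM+o(1))=r^2$. Thus
$$t_{i+1}=t_i\pm r/\sqrt{PM}+o(1).$$
If they have different limits, then up to order and sign the two factors are $Pt_i-Mt_{i+1}+o(1)$ and $Mt_i-Pt_{i+1}+o(1)$. They cannot both be bounded, so one of them tends to $0$. With $\lambda=P/M>1$ this gives
$$t_{i+1}=\lambda^{\pm1}t_i+o(1).$$

Going once around the polygon we obtain
$$t_0=\lambda^et_0+\frac{r}{\sqrt{PM}}\sum_j\pm\lambda^{k_j}+o(1)$$
for some integers $e$ and $k_j$, with one summand for each side of the first kind. Since $t_0\to\infty$, we have $e=0$ and $\sum_j\pm\lambda^{k_j}=0$. The number of sides of the second kind is even and $m$ is odd, so the sum has an odd number of terms. The Laurent polynomial $\sum_j\pm X^{k_j}$ therefore takes an odd value at $X=1$, and it is not zero. Hence $\lambda=(a+1)/(a-1)$ is algebraic, contrary to our assumption.
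\end{proof}
\end{document}
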